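# Permanents of random matrices over finite fields: universality and the exact order of convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limit law of the permanent of a random matrix with i.i.d. entries, for every entry distribution on every finite field of odd characteristic. The convergence is exponentially fast, and the limit is uniform whenever the Kahn–Komlós nondegeneracy condition holds. For uniform entries in $\mathbb F_q$, the distance from uniformity has order exactly $nq^{-n}$; the best previous bound was $O((\log n)/n)$. We also show that a uniform $k\times n$ matrix has deficient permanental rank with probability $(1+o(1))kq^{-n}$ for all $k\le n-2$. This was known for $k\le 0.1\sqrt n$.

## 1. Introduction

Throughout, $q$ is a fixed power of an odd prime $p$. A *subpermanent* is the permanent of a square submatrix; the empty one equals $1$. The *permanental rank* $\operatorname{prk}A$ is the largest size of a nonzero subpermanent. By row expansion, $\operatorname{prk}A\le r$ exactly when all subpermanents of size $r+1$ vanish.

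### Previous results

**General entries.** The singularity probability of a random matrix over $\mathbb F_q$ is universal. Kahn and Komlós [KK] showed that it tends to $\alpha_q=1-\prod_{i\ge1}(1-q^{-i})$ whenever the entry distribution is not supported on an affine image of a proper subfield.

For the permanent, Hunter, Kwan and Sauermann [HKS] treated nonconstant distributions on prime fields. They proved that all limit points of $\Pr[\operatorname{per}A=z]$ are below $\alpha_p$ and within $O(p^{-3})$ of $1/p$. They remark that in the Kahn–Komlós setting they cannot even prove $\limsup\Pr[\operatorname{per}A=z]\le\alpha_q$.

**Uniform entries.** Sun, Yang and Zeng [SYZ] proved that the permanent of a uniform matrix is within total variation distance $O((\log n)/n)$ of uniform, with a constant independent of $q$. This confirmed a conjecture stated in [GGK, HKS].

**Rectangular matrices.** Let $z(k,n)$ be the probability that a uniform $k\times n$ matrix has permanental rank less than $k$. Ghasemi, Gross and Kopparty [GGK] proved $z(k,n)=kq^{-n}+O(q^{-1.1n})$ for $k\le0.1\sqrt n$, and raised the problem of relaxing this restriction.

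Xie [X] determined the dimensions of the underlying varieties. With Bézout's inequality, this gives $z(n-1,n)\le((n-1)/q)^n$, which is nontrivial only for $q\ge n$.

### New results

A nonconstant random element of $\mathbb F_q$ can be written as $\gamma(x+\beta)$, where $\gamma\neq0$ and $\beta$ are constants and the support of $x$ contains $0$ and $1$. Let $E$ be the subfield generated by the support of $x$. The Kahn–Komlós condition says that $E=\mathbb F_q$.

**Theorem 1.** *Let $A$ be an $n\times n$ matrix whose entries are independent copies of $\gamma(x+\beta)$. Then the law of $\gamma^{-n}\operatorname{per}A$ is within total variation distance $Ce^{-cn}$ of the uniform law on*
$$E+E\beta+\dots+E\beta^{p-1}.$$
*Here $C,c>0$ depend only on $q$ and the entry distribution. In particular, under the Kahn–Komlós condition,*
$$\Pr[\operatorname{per}A=z]=1/q+O(e^{-cn})\qquad\text{for all }z\in\mathbb F_q.$$

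The last statement covers every nonconstant distribution on $\mathbb F_p$.

**Theorem 2.** *Let $N$ be odd and $\eta>0$. Let $A$ be an $n\times n$ matrix with independent integer entries, each lying in any given residue class modulo any prime divisor of $N$ with probability at most $1-\eta$. Then $\operatorname{per}A \bmod N$ is within distance $Ce^{-cn}$ of uniform, where $C,c>0$ depend only on $N$ and $\eta$.*

For example, the number of perfect matchings of the random bipartite graph $G(n,n,1/2)$ equidistributes modulo every odd integer.

**Theorem 3.** *For a uniform $A\in\mathbb F_q^{n\times n}$,*
$$\Pr[\operatorname{per}A=0]=\frac1q+\Big(1-\frac1q\Big)z(n-1,n),\qquad 2n-1-o(1)\le q^nz(n-1,n)\le C_q\,n .$$
*Hence the total variation distance of $\operatorname{per}A$ from uniform is $\Theta_q(nq^{-n})$.*

**Theorem 4.** *There is $c=c(q)>0$ such that, for all $1\le k\le n-2$,*
$$z(k,n)=\big(k+O_q(e^{-c(n-k)})\big)\,q^{-n}.$$

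Thus $z(k,n)\sim kq^{-n}$ uniformly for $k\le n-2$. By Theorem 3 this fails at $k=n-1$, so the range is best possible. We do not determine the leading constant in Theorem 3.

### Method

In their work on linear preservers, Guterman and Spiridonov [GS] control the set $\{\operatorname{prk}\le r\}$ through the row and column subspaces that it contains. They pass between consecutive ranks by varying an entry outside a largest block with nonzero permanent [GS, Lemma 2.5].

We count points of this set. Slicing the set into linear spaces, one column at a time, lets us replace a row by $(1,1,1,0,\dots,0)$. A block argument similar to theirs then gives a gain, which we iterate. Theorem 4 says that the row subspaces contain almost all points of the set when $r=k-1$ and $k\le n-2$.

Several ideas are borrowed.

- Lemma 5(a) is standard in the theory of analytic rank [L]. Lemma 5(b) is a discrete counterpart of the Gaussian coordinate compression of Koehler and Leung [KL].
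- Fourier comparison with a lazy distribution is as in [KKS].
- The matrix $H_n$ of Section 5 appears in [HKS], and the quadratic constraint imposed by its zero diagonal is exploited in [SYZ].

The proofs below are self-contained.

## 2. Three lemmas

Fix an additive subgroup $D\subseteq\mathbb F_q$ containing $1$, and fix $0<\varepsilon\le1$. Put
$$\nu=(1-\varepsilon)\delta_0+\varepsilon\,\mathrm{Unif}(D),\qquad \alpha=\nu(1)=\nu(-1)>0.$$
Every atom of $\nu$ has mass at most $1-\alpha$. The uniform distribution is the case $D=\mathbb F_q$, $\varepsilon=1$.

A *$\nu$-vector* or *$\nu$-matrix* has independent entries of law $\nu$. To sample a $\nu$-vector, first choose a *mask* $T$ containing each coordinate independently with probability $\varepsilon$. Then choose a uniform element of $D^T$ and extend it by zero. The constants $C,c>0$ depend on $q$ and $\nu$ and may change from line to line.

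**Lemma 5 (compression).**

(a) *If $v$ is a $\nu$-vector and $L$ is an additive map, then $\Pr[Lv=y]\le\Pr[Lv=0]$ for every $y$.*

(b) *Let $W\subseteq\mathbb F_q$ be an additive subgroup. Consider a matrix with one fixed row $t$ and all other entries independent of law $\nu$. The probability that all subpermanents in a prescribed family lie in $W$ does not decrease when an entry of $t$ is replaced by $0$. The same holds for a fixed column.*

*Proof.* (a) Given the mask, $v$ is uniform on a group, and each fibre of $L$ is empty or a coset of the kernel.

(b) To replace $t_j$, condition on all other columns. Each subpermanent is now either constant or linear in column $j$. So the event is either impossible for every $t_j$, or has the form $Lv+L'(t_j)=0$. Here $v$ is the random part of column $j$, and $L,L'$ are additive maps into a power of $\mathbb F_q/W$. Apply (a). ∎

For $a,b,r\ge0$, let
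$$P(a,b;r)=\Pr[\operatorname{prk}A\le r],\qquad A\text{ an }(r+a)\times(r+b)\ \nu\text{-matrix},$$
and put $P(a,b;r)=0$ for $r<0$. This function is symmetric and nonincreasing in $a,b$.

Let $a,r\ge1$, and let $B$ be a matrix with $r+a-1$ rows. We attach two spaces to $B$.

- $K_B$ is the space of columns $u$ such that all size-$r$ subpermanents of $[B\,|\,u]$ that use $u$ vanish.
- $\mathcal M_B$ is the space of bilinear forms in $(u,v)$ spanned by the size-$r$ subpermanents of $[B\,|\,u\,|\,v]$ that use both $u$ and $v$. We write $\delta(B)=\dim\mathcal M_B$.

The forms in $\mathcal M_B$ are symmetric with zero diagonal. In particular, the nonzero ones have rank at least $2$.

**Lemma 6 (block argument).** *If $\operatorname{prk}B=r-1$, then $\operatorname{codim}K_B\ge a$. If $\operatorname{prk}B\le r-2$, then $K_B$ is the whole space. If $\operatorname{prk}B=r-2$, then $\delta(B)\ge\binom{a+1}2$.*

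*Proof.* Choose a largest block of $B$ with nonzero permanent $w$, on rows $I$ and columns $J$.

In the first case, for each of the $a$ indices $i\notin I$, take the subpermanent on rows $I\cup\{i\}$ and columns $J,u$. On vectors vanishing on $I$, these forms equal $wu_i$, so they are independent.

The second assertion follows by expanding along $u$.

In the third case, there are $a+1$ indices outside $I$. For each pair $\{i,i'\}$ of them, take rows $I\cup\{i,i'\}$ and columns $J,u,v$. On vectors vanishing on $I$, we get the independent forms $w(u_iv_{i'}+u_{i'}v_i)$. ∎

For $a,b\ge 1$ and $r+b\ge3$, let $\Phi(a,b;r)$ be defined like $P(a,b;r)$, but with the first row fixed:
$$A=\begin{pmatrix}1&1&1&0\\ v_1&v_2&v_3&B\end{pmatrix}.$$
Clearly $\Phi(a,b;0)=0$. For $r\ge1$, the block $B$ has size $(r+a-1)\times(r+b-3)$, so
$$\Pr[\operatorname{prk}B\le r-2]=P(a+1,b-1;r-2),\qquad \Pr[\operatorname{prk}B\le r-3]=P(a+2,b;r-3).\tag{1}$$

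For a bilinear form $h$, write $\tilde h=h(v_1,v_2)+h(v_1,v_3)+h(v_2,v_3)$. For fixed $B$, define
$$\begin{aligned}\pi_2(B)&=\Pr[v_1,v_2\in K_B,\ h(v_1,v_2)=0\text{ for all }h\in\mathcal M_B],\\ \pi_3(B)&=\Pr[v_1,v_2,v_3\in K_B,\ \tilde h=0\text{ for all }h\in\mathcal M_B].\end{aligned}$$

**Lemma 7 (three columns).** *For $r\ge1$,*
$$P(a,b;r-1)=\mathbb E\big[\mathbf 1_{\operatorname{prk}B\le r-1}\,\pi_2(B)\big],\qquad \Phi(a,b;r)\le\mathbb E\big[\mathbf 1_{\operatorname{prk}B\le r-1}\,\pi_3(B)\big].$$
*Moreover, $\pi_3(B)\le\Pr[v_3\in K_B]\,\pi_2(B)$ for every $B$.*

*Proof.* For the equality, sort the size-$r$ subpermanents of $[B\,|\,v_1\,|\,v_2]$ by how many of $v_1,v_2$ they use.

Next suppose $\operatorname{prk}A\le r$. Expand along the first row the subpermanents of size $r+1$ that use that row.

- Those using exactly one of the first three columns give $\operatorname{prk}B\le r-1$.
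- Those using exactly two give $v_i+v_j\in K_B$ for all $i\ne j$. Since the characteristic is odd, $v_1,v_2,v_3\in K_B$.
- Those using all three give $\tilde h=0$ for all $h\in\mathcal M_B$.

This proves the bound on $\Phi$.

Finally, fix $v_3\in K_B$. Given $v_2$, the conditions on $v_1$ are $v_1\in K_B$ and $h(v_1,v_2+v_3)=-h(v_2,v_3)$ for all $h$. By Lemma 5(a), replacing the right sides by $0$ does not decrease the probability. Given $v_1$, the new conditions on $v_2$ are $v_2\in K_B$ and $h(v_1,v_2)=-h(v_1,v_3)$. A second application of Lemma 5(a) bounds the probability by $\pi_2(B)$. ∎

## 3. An exponential bound for permanental rank

**Proposition 8.** *If $a,b\ge1$ and $a+b\ge3$, then $P(a,b;r)\le Ce^{-c(r+a+b)}$.*

*Proof.* For $\sigma\ge3$, let $Q(\sigma,r)$ be the maximum of $P(a,b;r)$ over $a,b\ge1$ with $a+b=\sigma$. By symmetry we may take $a\le b$. Then $b\ge2$ and $n:=r+b\ge r+\sigma/2$.

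Let $r\ge1$. If $X$ counts the entries equal to $1$ in the first row, then
$$\Pr[X\le2]\le4\,\mathbb E\,2^{-X}=4(1-\alpha/2)^n\le4e^{-\alpha r/2-\alpha\sigma/4}.$$
For any first row with $X\ge3$, Lemma 5(b) and a column permutation bound the conditional probability of $\operatorname{prk}A\le r$ by $\Phi(a,b;r)$.

A nonzero linear form is nonzero at a $\nu$-vector with probability at least $\alpha$. Hence a nonzero bilinear form is nonzero at two independent $\nu$-vectors with probability at least $\alpha^2$. Lemmas 6 and 7 therefore give:

- $\pi_3\le\pi_2$ always;
- $\pi_3\le(1-\alpha)\pi_2$ if $\operatorname{prk}B=r-1$;
- $\pi_2\le1-\alpha^2$ if $\operatorname{prk}B=r-2$.

Thus $\Phi(a,b;r)\le(1-\alpha)P(a,b;r-1)+\alpha\,\mathbb E[\mathbf 1_{\operatorname{prk}B\le r-2}\,\pi_2]$. Using (1), we obtain
$$Q(\sigma,r)\le4e^{-\alpha r/2-\alpha\sigma/4}+(1-\alpha)Q(\sigma,r-1)+\alpha(1-\alpha^2)Q(\sigma,r-2)+\alpha^3Q(\sigma+2,r-3).$$

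Choose $0<c<\alpha/4$ so small that
$$\kappa:=e^{3c}\big(1-\alpha^3+\alpha^3e^{-\alpha/2}\big)<1,$$
and put $C=4/(1-\kappa)$. We claim that $Q(\sigma,r)\le Ce^{-cr-\alpha\sigma/4}$. For $r=0$, this follows from $Q(\sigma,0)\le(1-\alpha)^{\sigma-1}$. For $r\ge1$, induction and the recurrence give the claim with constant $4+\kappa C=C$. ∎

## 4. Universality

For an $(n-1)\times n$ $\nu$-matrix, let $F_j$ be the subpermanent obtained by deleting column $j$. For an additive subgroup $W$ and $0\le s\le n$, put
$$R(n,s,W)=\Pr[F_1,\dots,F_s\in W].$$

**Proposition 9.** *If $D$ generates the field $\mathbb F_q$ and $W\ne\mathbb F_q$, then $R(n,s,W)\le Ce^{-cs}$.*

*Proof.* We use induction on $|W|$, and may assume $s\ge2$.

First let $W=0$. If $n>s$, the last column contains a $1$ except with probability $(1-\alpha)^{n-1}$. Compress that column to a unit vector and expand along it. This gives
$$R(n,s,0)\le(1-\alpha)^{n-1}+R(n-1,s,0).$$
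Iterate down to $R(s,s,0)=P(1,2;s-2)$ and apply Proposition 8.

Now let $W\ne0$. There is $d\in D$ with $dW\not\subseteq W$, since otherwise $W$ would be an $\mathbb F_q$-subspace. Hence $W'=\{w\in W:dw\in W\}$ is a smaller subgroup.

Condition on all rows but the first, and on the mask $T$ of the first row $t$. Then $(F_1,\dots,F_s)=Lt$ for an $\mathbb F_q$-linear map $L$. The conditional probability of our event is $1/m$, where $m$ is the index of $\{t:Lt\in W^s\}$ in $D^T$.

Pull this subgroup back along the homomorphisms $y\mapsto y$ and $y\mapsto dy$ from $\mathbb F_p^T$ to $D^T$. Both preimages have index at most $m$. Their intersection, $\{y\in\mathbb F_p^T:Ly\in (W')^s\}$, has index at most $m^2$.

By Jensen's inequality, $R(n,s,W)^2$ is therefore at most the probability that $F_1,\dots,F_s\in W'$ when the entries of the first row have law $(1-\varepsilon)\delta_0+\varepsilon\,\mathrm{Unif}(\mathbb F_p)$. Such a row has a $1$ beyond position $s$, except with probability at most $(1-\alpha)^{n-s}$. Compressing to that entry gives, for $s<n$,
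$$R(n,s,W)^2\le(1-\alpha)^{n-s}+R(n-1,s,W').$$
Apply this with $\lfloor s/2\rfloor\le n/2$ in place of $s$. The induction hypothesis and the monotonicity of $R$ in $s$ finish the proof. ∎

**Proof of Theorem 1.** Write $A=\gamma(X+\beta J)$, where $J$ is the all-ones matrix and $X$ has entries in $E$. Let $S_m$ be the sum of all size-$m$ subpermanents of $X$. We may assume $n>p$. Since $k!=0$ for $k\ge p$,
$$\gamma^{-n}\operatorname{per}A=\sum_{k=0}^{p-1}k!\,\beta^k S_{n-k}.$$
It suffices to show that $(S_n,\dots,S_{n-p+1})$ is exponentially close to uniform on $E^p$. Fix a nontrivial additive character $\psi$ of $E$. By Fourier inversion, we must bound $|\mathbb E\psi(G)|$ for
$$G=\sum_{k<p}\lambda_kS_{n-k},\qquad 0\ne(\lambda_k)\in E^p.$$

We work over the field $E$, and take $D$ to be the additive group generated by the support of $x$. That support contains $0$, so $|\mathbb E\chi(x)|<1$ for each character $\chi$ that is nontrivial on $D$. The Fourier coefficient $\hat\nu(\chi)$ equals $1-\varepsilon$ for these characters and $1$ for the others. For small enough $\varepsilon>0$, we thus have
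$$|\mathbb E\chi(x)|\le\hat\nu(\chi)\qquad\text{for all }\chi.\tag{2}$$

Suppose a polynomial has the form $G_0+\sum_jG_jx_j$, where the $x_j$ are the entries of one row or column and the $G_j$ do not involve them. If these entries satisfy (2), then
$$\Big|\mathbb E\,\psi\Big(G_0+\sum_jG_jx_j\Big)\Big|\le\mathbb E\prod_j\hat\nu\big(\psi(G_j\,\cdot)\big)=\mathbb E\,\psi\Big(\sum_jG_jx_j'\Big),\tag{3}$$
where $x'$ is an independent $\nu$-vector. So we may discard $G_0$ and resample that row or column from $\nu$. The law $\nu$ itself satisfies (2), so the step can be repeated.

Let $k$ be least with $\lambda_k\ne0$, and put $m=n-k$. Apply (3) to each of the first $m$ rows, and then to each of the first $m$ columns. Only the monomials of $G$ that meet all these rows and columns survive. Hence
$$|\mathbb E\psi(G)|\le\mathbb E\,\psi(\lambda_k\operatorname{per}X'),$$
where $X'$ is an $m\times m$ $\nu$-matrix.

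Put $W=\{w\in E:\psi(\lambda_kwd)=1\text{ for all }d\in D\}$. This is a proper subgroup, because $1\in D$. Average over the first row of $X'$, given its mask $T$, and use Proposition 9:
$$\mathbb E\,\psi(\lambda_k\operatorname{per}X')=\mathbb E\,R(m,|T|,W)\le C\,\mathbb E\,e^{-c|T|}=C(1-\varepsilon+\varepsilon e^{-c})^m.$$
Since $m>n-p$, the theorem follows. ∎

**Proof of Theorem 2.** Let $\chi$ be a nontrivial character of $\mathbb Z/N\mathbb Z$, and let $p$ be a prime dividing its order. The value $\chi(a)$ determines $a\bmod p$. Hence no value of $\chi(a_{ij})$ has probability above $1-\eta$. It follows that $|\mathbb E\chi(a_{ij})|\le1-\varepsilon$, with $\varepsilon=\varepsilon(N,\eta)>0$ independent of $\chi$.

The argument for (3) now replaces the law of every entry by $(1-\varepsilon)\delta_0+\varepsilon\,\mathrm{Unif}(\mathbb Z/N\mathbb Z)$. Averaging over the first row of the new matrix gives
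$$|\mathbb E\chi(\operatorname{per}A)|\le\Pr[F_j\equiv0\ (\mathrm{mod}\ p)\text{ for all }j\in T]=\mathbb E\,R(n,|T|,0),$$
where $R$ is taken over $\mathbb F_p$. This is exponentially small, as above. ∎

## 5. Sharp bounds for uniform matrices

From now on the entries are uniform, and $\psi$ is a nontrivial additive character of $\mathbb F_q$. The *weight* of a vector is its number of nonzero entries.

### 5.1. A sharper recurrence

Let $h$ be a symmetric bilinear form of rank $\rho$. Then
$$\mathbb E\,\psi(h(v_1,v_2))=q^{-\rho},\qquad|\mathbb E\,\psi(\tilde h)|=q^{-3\rho/2}.\tag{4}$$
The first identity is character orthogonality. For the second, write
$$\tilde h=h(v_1+v_3,v_2+v_3)-h(v_3,v_3).$$
The vectors $v_1+v_3$, $v_2+v_3$, $v_3$ are independent and uniform, and the normalized Gauss sum in $v_3$ has modulus $q^{-\rho/2}$.

If $\operatorname{prk}B\le r-2$, then $K_B$ is the whole space. Averaging (4) over uniform $h\in\mathcal M_B$ gives
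$$\pi_2=\mathbb E_h\,q^{-\operatorname{rank}h},\qquad\pi_3\le\mathbb E_h\,q^{-\frac32\operatorname{rank}h}.$$
Nonzero forms in $\mathcal M_B$ have rank at least $2$. So, with $\delta=\delta(B)$,
$$\pi_3\le q^{-\delta}+(1-q^{-\delta})q^{-3}\qquad\text{and}\qquad\pi_3\le q^{-\delta}+q^{-1}\pi_2.\tag{5}$$
If instead $\operatorname{prk}B=r-1$, Lemmas 6 and 7 give $\pi_3\le q^{-a}\pi_2$.

Let $n=r+b\ge3$, and let $\eta_n\le n^2q^{2-n}$ be the probability that a row has weight $1$ or $2$. After permuting and scaling columns, a first row of weight $1$ or $2$ compresses to $(1,0,\dots,0)$. One of larger weight compresses to $(1,1,1,0,\dots,0)$. Hence
$$P(a,b;r)\le q^{-n}P(a-1,b;r)+\eta_nP(a,b;r-1)+\Phi(a,b;r).\tag{6}$$

**Proposition 10.** *There is $\lambda<1/q$ such that $P(2,b;r)\le C\lambda^{r+b}$ for all $b\ge3$.*

*Proof.* Put $\theta=2q^{-3}-q^{-6}$. If $a\ge2$ and $\operatorname{prk}B=r-2$, then $\delta\ge3$ by Lemma 6, so $\pi_3\le\theta$ by (5). For $a\ge2$, Lemma 7, (1) and (6) therefore give
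$$\begin{aligned}P(a,b;r)\le{}& q^{-n}P(a-1,b;r)+(q^{-2}+\eta_n)P(a,b;r-1)\\&+\theta P(a+1,b-1;r-2)+P(a+2,b;r-3).\end{aligned}\tag{7}$$

At $\lambda=1/q$ we have $q^{-2}\lambda^{-1}+\theta\lambda^{-2}=3/q-q^{-4}<1$. With $c$ from Proposition 8, we can thus choose $e^{-c}/q<\lambda<1/q$ and $0<\tau<\lambda$ such that
$$\kappa:=q^{-2}\lambda^{-1}+(\theta+\tau)\lambda^{-2}<1.$$

We claim that, for a suitable $C_0\ge1$,
$$P(a,b;r)\le U:=C_0\tau^a\lambda^n\qquad\text{whenever }2\le a<b\text{ and }a+b\text{ is odd}.$$
We use induction on $2r+a+b$. The induction hypothesis gives
$$P(a,b;r-1)\le\lambda^{-1}U,\qquad P(a+1,b-1;r-2)\le\lambda^{-2}U,\qquad P(a+2,b;r-3)\le\tau\lambda^{-2}U.$$
For the last two bounds there are two cases. If $b\ge a+3$, induction gives the smaller factors $\tau\lambda^{-3}$ and $\tau^2\lambda^{-3}$. If $b=a+1$, apply it to the transposed parameters $(a,a+1;r-2)$ and $(a+1,a+2;r-3)$.

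It remains to bound the first term of (7). If $a\ge3$, it is at most
$$q^{-n}P(a-1,b-1;r)\le q^{-n}(\tau\lambda)^{-1}U.$$
If $a=2$, it is at most $C(e^{-c}/q)^n$ by Proposition 8. In both cases it is $o(1)U$ as $n\to\infty$, uniformly in $a,b$ and $C_0\ge1$.

So (7) gives $P(a,b;r)\le(\kappa+o(1))U\le U$ for $n>n_0$, with $n_0$ independent of $C_0$. Choose $C_0$ to cover the finitely many cases with $n\le n_0$.

This proves the claim, and with it the proposition for odd $b$. For even $b\ge4$, use $P(2,b;r)\le P(2,b-1;r)$. ∎

Put $e(k,n)=q^nz(k,n)$ and $e(0,n)=0$. Apply (6) with $a=1$ and $r=k-1$, using the second bound in (5). For $1\le k<n$ and $n\ge3$, we get
$$e(k,n)\le1+(1+q\eta_n)\,e(k-1,n-1)+\Delta(k,n),\tag{8}$$
where
$$\Delta(k,n)=q^n\,\mathbb E\big[\mathbf 1_{\operatorname{prk}B\le k-3}\,q^{-\delta(B)}\big]$$
and $B$ is uniform of size $(k-1)\times(n-3)$. For $k\le2$ we have $\Delta(k,n)=0$. By Proposition 10,
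$$\Delta(k,n)\le q^nP(2,n-k;k-3)\le Ce^{-cn}\qquad\text{if }n-k\ge3.\tag{9}$$

### 5.2. The cases $k=n-2$ and $k=n-1$

Write $f_n=e(n-1,n)$ and $g_n=e(n-2,n)$.

To an $(n-2)\times n$ matrix we associate a symmetric $n\times n$ matrix with zero diagonal. For $j\ne j'$, its $(j,j')$ entry is the subpermanent obtained by deleting columns $j,j'$. Let $H_n$ be the matrix associated to a uniform matrix. If a row $t$ is appended, the maximal subpermanents are the coordinates of $H_nt$. Therefore
$$z(n-1,n)=\mathbb E\,q^{-\operatorname{rank}H_n},\qquad z(n-2,n)=\Pr[H_n=0].\tag{10}$$

**Lemma 11.** *For $n\ge5$, $\ \Delta(n-2,n)\le Ce^{-cn^{1/3}}(1+f_{n-3})$.*

*Proof.* Here $B$ is square of size $N=n-3$, and we consider the event $\mathcal E=\{\operatorname{prk}B\le N-2\}$.

Arrange the size-$(N-2)$ subpermanents of $B$ in an array indexed by the deleted pair of rows and the deleted pair of columns. This array has rank $\delta(B)$. Let $H^{ii'}$ be the symmetric matrix associated to $B$ with rows $i,i'$ deleted. Since row rank equals column rank, the matrices $H^{ii'}$ span a space of dimension $\delta(B)$. Their common kernel $K'$ thus satisfies
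$$\operatorname{codim}K'\le\delta(B)\cdot\max_{i\ne i'}\operatorname{rank}H^{ii'}.$$
Put $\ell=N^{1/3}$. At least one of the following three cases occurs. We bound the contribution of each to $\mathbb E[\mathbf 1_{\mathcal E}\,q^{-\delta(B)}]$.

*Case 1: $\delta(B)\ge\ell$.* The contribution is at most $q^{-\ell}\Pr[\mathcal E]\le q^{-\ell}z(N-1,N)$.

*Case 2: some $H^{ii'}$ has rank at least $\ell$.* On $\mathcal E$, rows $i$ and $i'$ both lie in $\ker H^{ii'}$. These two rows are independent of $H^{ii'}$. So each pair contributes at most
$$\mathbb E\big[q^{-2\operatorname{rank}H_N}\mathbf 1_{\operatorname{rank}H_N\ge\ell}\big]\le q^{-\ell}z(N-1,N).$$

*Case 3: $\operatorname{codim}K'\le\ell^2$.* On $\mathcal E$, appending a row $t$ keeps the permanental rank at most $N-2$ exactly when $t\in K'$. Hence
$$P(3,2;N-2)=\mathbb E\big[\mathbf 1_{\mathcal E}\,q^{-\operatorname{codim}K'}\big].$$
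By Proposition 10, the contribution is at most $Cq^{\ell^2}\lambda^N$.

Summing gives $\Delta(n-2,n)\le CN^2q^{-\ell}f_N+Cq^{\ell^2}(q\lambda)^N$. Since $q\lambda<1$, the lemma follows. ∎

The matrix $H_n$ never has rank $1$. So (10) gives $f_n=g_n+Y_n+Z_n$, where
$$Y_n=q^{n-2}\Pr[\operatorname{rank}H_n=2],\qquad Z_n=q^n\,\mathbb E\big[q^{-\operatorname{rank}H_n}\mathbf 1_{\operatorname{rank}H_n\ge3}\big].$$
Put $\omega=q^{-1/2}$ and $V_n=qg_n+Y_n+\omega Z_n$.

For a vector $t$ of weight $s$, let $\varphi_s=\Pr[H_nt=0]$. By column permutation and scaling, this depends only on $s$ and $n$. It is nonincreasing in $s$ by Lemma 5(b), and $\varphi_1=z(n-2,n-1)$.

Averaging over one further uniform row shows that $\varphi_s=\mathbb E\psi(\operatorname{per}A)$, where $A$ is $n\times n$ with first row $t$. For $t=(1,1,1,0,\dots,0)$ we have $\operatorname{per}A=\tilde h$, where the form $h$ is distributed as $H_{n-1}$ and is independent of $v_1,v_2,v_3$. By (4),
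$$q^n\varphi_3\le q^n\,\mathbb E\,q^{-\frac32\operatorname{rank}H_{n-1}}\le V_{n-1}.\tag{11}$$
Averaging over $t$ now gives
$$f_n\le1+q\eta_nf_{n-1}+V_{n-1}.\tag{12}$$

**Lemma 12.** *We have $g_n=O(n)$ and $f_n=O(n^2)$.*

*Proof.* By (8), Lemma 11 and (12), there is a sequence $\xi_n=Ce^{-cn^{1/3}}$ such that, for $n\ge5$,
$$g_n\le1+(1+\xi_n)g_{n-1}+\xi_n(1+f_{n-3}),\qquad f_n\le1+(1+\xi_n)f_{n-1}+qg_{n-1}.$$
Put $G_n=1+\max_{j\le n}g_j$. Since $\sum\xi_n<\infty$, the second inequality gives $f_n\le CnG_n$. The first then gives $G_n\le(1+Cn\xi_n)G_{n-1}+C$. Since $\sum n\xi_n<\infty$, we get $G_n=O(n)$. ∎

**Proof of Theorem 4.** Put $d=n-k\ge2$. Iterating (8) from $e(0,d)=0$ gives
$$e(k,n)\le\sum_{j=d+1}^n\big(1+\Delta(j-d,j)\big)\prod_{i>j}(1+q\eta_i).$$
If $d\ge3$, the $j$th summand is $1+O(e^{-cj})$ by (9), so the sum is $k+O(e^{-cd})$. If $d=2$, the summand is $1+O(j^2e^{-cj^{1/3}})$ by Lemmas 11 and 12, so the sum is $k+O(1)$.

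Conversely, matrices with a zero row give $e(k,n)\ge k-k^2q^{-n}$. ∎

### 5.3. Proof of Theorem 3

Given the first $n-1$ rows, the permanent is zero if all their maximal subpermanents vanish, and is uniform otherwise. This proves the stated identity. It also shows that the total variation distance is $(1-1/q)z(n-1,n)$.

*Lower bound.* An $(n-1)\times n$ matrix has deficient permanental rank if one of its rows is zero. The same holds if, for some $j$, column $j$ is zero and $F_j=0$. Since $F_j$ is linear in a row and independent of column $j$, each of these $2n-1$ events has probability at least $q^{-n}$. Any two of them force at least $2n-2$ prescribed entries to vanish. By Bonferroni's inequality, $f_n\ge2n-1-o(1)$.

*Upper bound.* We first show that there is $\kappa>0$ such that, for large $n$,
$$(1+\kappa)Y_n\le q^n\varphi_4.\tag{13}$$

Fix a symmetric $n\times n$ matrix $H$ of rank $2$ with zero diagonal. Write $H=L^{\mathsf T}SL$, where $L$ is $2\times n$ of rank $2$ and $S$ is symmetric and invertible. Then $Ht=0$ exactly when $Lt=0$. The zero diagonal means that every column of $L$ lies in the cone $\{y\in\mathbb F_q^2:y^{\mathsf T}Sy=0\}$. This cone contains at most two lines, so it has at most $2q-1$ points.

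Let $y$ be a uniformly chosen column of $L$, multiplied by an independent uniform nonzero scalar. Its law is symmetric, so its Fourier coefficients are real. By Parseval and Cauchy–Schwarz,
$$\sum_\chi(\mathbb E\chi(y))^2=q^2\sum_{w}\Pr[y=w]^2\ge\frac{q^2}{2q-1}>1.$$
So some nontrivial Fourier coefficient is bounded away from $0$ in terms of $q$ alone. For independent copies $y_1,\dots,y_4$ of $y$, it follows that
$$\Pr[y_1+\dots+y_4=0]=q^{-2}\sum_\chi(\mathbb E\chi(y))^4\ge(1+2\kappa)q^{-2},$$
with $\kappa=\kappa(q)>0$.

Conditioning on the four column indices being distinct changes this probability by at most $6/n$. Hence, for large $n$, a uniform vector $t$ of weight $4$ satisfies $Ht=0$ with probability at least $(1+\kappa)q^{-2}$. Averaging over $H_n$ proves (13).

Since $\varphi_4\le\varphi_3$, (11) and (13) give $Y_n\le V_{n-1}/(1+\kappa)$. Also, (12) and Lemma 12 give $f_n\le V_{n-1}+O(1)$. Therefore
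$$V_n\le qg_n+\omega f_n+(1-\omega)Y_n\le O(n)+\Big(\omega+\frac{1-\omega}{1+\kappa}\Big)V_{n-1}.$$
The coefficient of $V_{n-1}$ is less than $1$. Hence $V_n=O(n)$, and so $f_n=O(n)$. ∎
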